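\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\setlist[enumerate]{label={\rm(\thethm.\arabic*)}, ref=\thethm.\arabic*}

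\title[Kawamata--Miyaoka-type inequality for terminal Fano threefolds]{The optimal Kawamata--Miyaoka-type inequality for terminal Fano threefolds of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Fano threefold $X$ with terminal singularities satisfies
\[
c_1(X)^3\leq \frac{121}{41}\,c_2(X)c_1(X),
\]
with equality only for $\bP(1,2,3,5)$. There is no condition on the Picard number or on the Fano index, and $X$ need not be $\bQ$-factorial.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety whose canonical divisor is $\bQ$-Cartier. We say that $X$ is \emph{Fano} if $-K_X$ is ample, and \emph{weak Fano} if $-K_X$ is nef and big. The term \emph{$\bQ$-Fano} is reserved for $\bQ$-factorial Fano varieties of Picard number one.

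For a terminal weak Fano threefold, Reid's formula \cite{Reid1987} gives
\begin{equation}\label{e.reid}
c_2(X)c_1(X)=24-\sum_i\Big(r_i-\frac1{r_i}\Big),
\end{equation}
where the $r_i$ are the indices in the basket of $X$. An inequality $c_1(X)^3\leq b\,c_2(X)c_1(X)$, said to be of \emph{Kawamata--Miyaoka type}, therefore limits the degree and the singularities at the same time. Such inequalities go back to Kawamata's proof of the boundedness of terminal $\bQ$-Fano threefolds \cite{Kawamata1992}. For that class the best constant is known. Define the Fano index by
\[
q\bQ(X)\coloneqq\max\{q\mid -K_X\sim_{\bQ}qA,\ A\in\Cl(X)\}.
\]
H.~Liu and J.~Liu proved the next theorem for $q\bQ(X)\geq3$, and H.~Liu later gave a proof that covers all indices.

\begin{thm}[{\cite[Theorem 1.2]{LiuLiu2025}, \cite[Theorem 1.6]{Liu2026}}]\label{t.known}
If $X$ is a terminal $\bQ$-Fano threefold, then $c_1(X)^3\leq\frac{121}{41}c_2(X)c_1(X)$, with equality exactly for $X\cong\bP(1,2,3,5)$.
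\end{thm}

Less is known when $\Cl(X)$ has rank at least two. For terminal weak Fano threefolds, Iwai, Jiang and H.~Liu obtained $b=2^4\cdot3^6\cdot7$ and conjectured that one can take $b=3$; see \cite[Corollary 1.7 and Remark 1.8]{IwaiJiangLiu2023}. H.~Liu lowered the constant to $b=4$, first for $q\bQ(X)\geq 3$ in \cite{Liu2025} and then in general in \cite[Corollary 1.3]{Liu2026}. A bound that depends on the delta invariant was found by Hisamoto and Iwai \cite{HisamotoIwai2026}.

Our main theorem determines the best constant for all terminal Fano threefolds.

\begin{thm}\label{t.main}
Let $X$ be a terminal Fano threefold, of any Picard number and not necessarily $\bQ$-factorial. Then
\[
c_1(X)^3\leq\frac{121}{41}\,c_2(X)c_1(X).
\]
The two sides are equal precisely when $X\cong\bP(1,2,3,5)$.
\end{thm}

In particular, the conjecture of Iwai, Jiang and Liu holds, with strict inequality, whenever $-K_X$ is ample. Along the way we find the best constants for $\bQ$-Fano threefolds of index $4$ and $5$, the two indices that occupy most of \cite{LiuLiu2025}.

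\begin{thm}\label{t.45}
Let $X$ be a terminal $\bQ$-Fano threefold. If $q\bQ(X)=4$, then $c_1(X)^3\leq\frac83c_2(X)c_1(X)$. If $q\bQ(X)=5$, then $c_1(X)^3\leq\frac{25}9c_2(X)c_1(X)$. These bounds are attained by $\bP^3$ and $\bP(1,1,1,2)$, respectively.
\end{thm}

Let us outline the proof of Theorem~\ref{t.main}. We work with the canonical extension $\sE_X$ of $\sT_X$ by $\sO_X$. This sheaf was used for the Miyaoka--Yau inequality in \cite{Tian1992,GKP2022} and for Kawamata--Miyaoka-type inequalities in \cite{Liu2026}; see also \cite{HisamotoIwai2026,Khrabrov2026}. Let $\lambda_1\geq\dots\geq\lambda_4$ be its Harder--Narasimhan slopes, scaled to have sum $1$. By Bogomolov's inequality, the bound in Theorem~\ref{t.main} follows from
\begin{equation}\label{e.goal}
\lambda_1^2+\lambda_2^2+\lambda_3^2+\lambda_4^2\leq\frac{39}{121}.
\end{equation}
The advantage of \eqref{e.goal} is that degrees of subsheaves are linear in the curve class and are easy to follow through a minimal model program (MMP).

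We first prove \eqref{e.goal} for $\bQ$-Fano threefolds (Section~\ref{s.QFano}). This is stronger than Theorem~\ref{t.known}, which we do not use. We then write $c_1(X)^2$ as a positive combination of curve classes coming from the Mori fibre spaces that can be reached from $X$ (Section~\ref{s.mfs}). Conic bundles and del Pezzo fibrations, taken alone, violate \eqref{e.goal}. We control them by Siu's bigness criterion and by an inequality for foliations by curves (Section~\ref{s.general}). The only computer-assisted input is the published list of numerical types of index at least $8$.

Ampleness cannot be weakened to nefness and bigness. The canonical threefold $\bP(1,3,7,11)$, noted in \cite[Section 1]{LiuLiu2025}, has a terminal weak Fano model with $c_1^3=\frac{121}{38}c_2c_1$. So the conjectured bound $b=3$ fails for weak Fano threefolds (Section~\ref{s.weak}). We do not determine the best constant for that larger class.

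\section{Preliminaries}

The ground field is $\bC$, and our conventions on singularities and the MMP are those of \cite{KollarMori1998}. The smooth locus of $X$ is denoted by $X^\circ$. For a terminal threefold its complement is finite. We write $H=H_X\coloneqq-K_X$.

\subsection{Canonical extension}\label{ss.extension}

Let $X$ be a terminal projective threefold. We denote by $\sE_X$ the reflexive sheaf whose restriction to $X^\circ$ is the sheaf of differential operators of order at most one on the line bundle $\omega_{X^\circ}^{-1}$. The symbol map gives an exact sequence on $X^\circ$,
\begin{equation}\label{e.extension}
0\longrightarrow\sO_X\longrightarrow\sE_X\longrightarrow\sT_X\longrightarrow0,
\end{equation}
whose splittings are the connections on $\omega^{-1}$. A saturated subsheaf $\sG\subset\sE_X$ is determined by its generic stalk. It therefore induces a saturated subsheaf $\sG_V\subset\sE_V$ on every terminal birational model $V$ of $X$. If $X\dashrightarrow V$ is a birational contraction, that is, its inverse contracts no divisor, then $c_1(\sG_V)$ is the push-forward of $c_1(\sG)\in\Cl(X)$.

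Now let $X$ be Fano. We normalise degrees of divisors and sheaves by
\[
\deg D\coloneqq\frac{D\cdot H^2}{H^3},\qquad\deg\sG\coloneqq\deg c_1(\sG),
\]
so that $\deg\sE_X=1$. Let $\lambda(X)=(\lambda_1\geq\lambda_2\geq\lambda_3\geq\lambda_4)$ list the slopes $\deg/\rk$ of the graded pieces of the Harder--Narasimhan (HN) filtration of $\sE_X$, each repeated according to its rank. A subsheaf of rank $k$ has degree at most $\lambda_1+\dots+\lambda_k$. If $\lambda_k>\lambda_{k+1}$, the HN filtration has a member $\sE_k$ of rank $k$, and it attains this bound. We use the Euclidean norm on $\bR^4$ and put
\[
\lambda^*\coloneqq\frac1{11}(5,3,2,1),\qquad\|\lambda^*\|^2=\frac{39}{121},\qquad\frac{2}{1-\|\lambda^*\|^2}=\frac{121}{41}.
\]

The first lemma is the standard argument of Miyaoka and Kawamata, applied to $\sE_X$.

\begin{lem}\label{l.bogomolov}
A terminal Fano threefold $X$ satisfies $2c_2(X)c_1(X)\geq\big(1-\|\lambda(X)\|^2\big)c_1(X)^3$.
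\end{lem}

\begin{proof}
Take $m$ large and divisible and a general $S\in|mH|$. Then $S$ is a smooth surface in $X^\circ$, and by \cite{Flenner1984} the graded pieces of the HN filtration restrict to semistable torsion-free sheaves on $S$. Let $\sQ$ be the restriction of a piece of rank $r$ and slope $\nu$. Bogomolov's inequality and the Hodge index theorem give
\[
c_1(\sQ)^2-2c_2(\sQ)\leq\frac1rc_1(\sQ)^2\leq r\nu^2\,mH^3.
\]
The left-hand side is additive in exact sequences. Summing over the pieces and using \eqref{e.extension}, we get $m\big(c_1(X)^3-2c_2(X)c_1(X)\big)\leq\|\lambda(X)\|^2mH^3$.
\end{proof}

For $\mu\in\bR^4$ with $\sum\mu_i=1$, summation by parts gives
\begin{equation}\label{e.abel}
\langle\lambda,\mu\rangle=\lambda_4+\sum_{k=1}^3(\lambda_k-\lambda_{k+1})(\mu_1+\dots+\mu_k).
\end{equation}

\begin{lem}\label{l.compare}
Let $X$ be a terminal Fano threefold, and let $\mu\in\bR^4$ have sum $1$. Suppose that $\deg\sE_k\leq\mu_1+\dots+\mu_k$ for every member $\sE_k$ of the HN filtration of $\sE_X$. Then $\|\lambda(X)\|\leq\|\mu\|$, and equality forces $\lambda(X)=\mu$.
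\end{lem}

\begin{proof}
By \eqref{e.abel} we have $\langle\lambda,\lambda\rangle\leq\langle\lambda,\mu\rangle$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}[\textit{cf.} {\cite[Section 2]{Liu2026}}]\label{l.ample}
If $X$ is a terminal $\bQ$-Fano threefold, then all non-zero torsion-free quotients of $\sT_X$ and of $\sE_X$ have positive degree.
\end{lem}

\begin{proof}
For $\sT_X$ this is \cite[Proposition 3.6]{LiuLiu2023}. Let $\sQ$ be such a quotient of $\sE_X$, and let $\sQ'\subset\sQ$ be the saturation of the image of $\sO_X$. Then $\deg\sQ'\geq0$, and $\sQ/\sQ'$ is a torsion-free quotient of $\sT_X$ on $X^\circ$. So $\deg\sQ>0$ unless $\sO_X\to\sQ$ is an isomorphism in codimension one. In that case \eqref{e.extension} splits near a general complete intersection curve. This is impossible, because $\omega^{-1}$ has positive degree on that curve.
\end{proof}

\subsection{Foliations and rational curves}

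A \emph{foliation} is a saturated subsheaf of $\sT_X$ closed under the Lie bracket. Every saturated subsheaf of rank one is a foliation. We use the theorem of Bogomolov and McQuillan in the following form, obtained by restricting to a general complete intersection curve.

\begin{thm}[{\cite{BogomolovMcQuillan2016}, \cite[Theorem 1]{KST2007}}]\label{t.BM}
Let $\sF$ be a foliation on a terminal Fano threefold. If all non-zero torsion-free quotients of $\sF$ have positive degree, then $\sF$ is algebraically integrable and the closure of a general leaf is rationally connected.
\end{thm}

Suppose that $\sF\subset\sT_X$ is saturated of rank two with $\deg\sF>1/2$. The bracket $\wedge^2\sF\to\sT_X/\sF$ then vanishes for degree reasons, so $\sF$ is a foliation. If Theorem~\ref{t.BM} applies to it, then $\sF=\ker df$ for a rational function $f$ such that $\bC(f)$ is algebraically closed in $\bC(X)$. Here the base curve is rational because $X$ is rationally connected. The fibres of $f$ form a pencil without fixed components, which we call the \emph{pencil of $\sF$}.

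\begin{lem}\label{l.free}
Let $X$ be a terminal projective threefold, and let $Z\subset X$ be closed of codimension at least two. Let $\varphi\colon\bP^1\to X$ be a non-constant morphism whose image contains a very general point. Then $\deg\varphi^*H\geq2$, and the inequality is strict if the image meets $Z$.
\end{lem}

\begin{proof}
Take a resolution $\pi\colon W\to X$ on which $\pi^{-1}(Z)$ is a divisor. The lift of $\varphi$ is free by \cite[II.3.11]{Kollar1996}, so $-K_W$ has degree at least $2$ on it. Moreover $\pi^*H=-K_W+\sum a_iE_i$, where every exceptional divisor $E_i$ appears with $a_i>0$.
\end{proof}

\subsection{Large Fano indices}

The facts below are contained in \cite[Theorem 1.4, Lemma 3.5 and Proposition 3.6]{Prokhorov2010} and \cite[Lemma 2.1 and Appendix]{LiuLiu2025}.

\begin{prop}\label{p.index}
Let $X$ be a terminal $\bQ$-Fano threefold, let $q=q\bQ(X)$, and let $A$ be a Weil divisor with $H\sim_\bQ qA$. Then $q\in\{1,\dots,9,11,13,17,19\}$, and the following hold.
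\begin{enumerate}
\item If $q\geq8$, then $\Cl(X)=\bZ A$ and $\dim|A|\leq0$.
\item If $q=11$ and $\dim|2A|\geq1$, then $X\cong\bP(1,2,3,5)$.
\item\label{i.13} If $q\geq13$, then $\dim|2A|\leq0$ and all local indices of $X$ lie in $\{1,2,3,4,5,7\}$.
\item If $q=17$, then $|A|=\emptyset$. If $q=19$, then $|2A|=\emptyset$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p.eleven}
Let $X$ be any terminal Fano threefold with $H\sim_\bQ11A$ for a Weil divisor $A$. Then $\big(c_1(X)^3,c_2(X)c_1(X)\big)$ is one of
\[
\Big(\frac{1331}{30},\frac{451}{30}\Big),\qquad\Big(\frac{1331}{70},\frac{759}{70}\Big),\qquad\Big(\frac{1331}{84},\frac{649}{84}\Big).
\]
\end{prop}

\section{Case of $\bQ$-Fano threefolds}\label{s.QFano}

In this section we bound the subsheaves of the canonical extension when the class group has rank one.

\begin{thm}\label{t.QFano}
Let $X$ be a terminal $\bQ$-Fano threefold, and let $\sG\subset\sE_X$ be saturated.
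\begin{enumerate}
\item\label{i.rk1} If $\rk\sG=1$, then $\deg\sG\leq5/11$.
\item\label{i.rk2} If $\rk\sG=2$, then $\deg\sG\leq8/11$, with equality only if $X\cong\bP(1,2,3,5)$.
\item\label{i.rk3} If $\rk\sG=3$ and $\sO_X\subset\sG$, then $\deg\sG\leq8/11$.
\item\label{i.norm} We have $\|\lambda(X)\|\leq\|\lambda^*\|$, with equality only if $\lambda(X)=\lambda^*$ and $X\cong\bP(1,2,3,5)$.
\end{enumerate}
\end{thm}

Throughout the section, $X$, $q$ and $A$ are as in Proposition~\ref{p.index}. Since $A$ generates $\Cl(X)$ modulo torsion, all degrees lie in $\frac1q\bZ$.

\subsection{Action on divisorial sheaves}

Let $D$ be a Weil divisor. Then $kD\sim nH$ for some integers $k>0$ and $n$, and $\deg D=n/k$. This makes $\sE_X$ act on $\sO_X(D)$ over $X^\circ$, as follows. Choose local generators $e$ of $\sO_X(D)$ and $\eta$ of $\omega^{-1}$, and write $e^k=u\eta^n$ with $u$ a unit. If $\delta\in\sE_X$ has symbol $v$ and $\delta(\eta)=g\eta$, set
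\[
\delta(fe)\coloneqq\Big(v(f)+\frac fk\Big(ng+\frac{v(u)}u\Big)\Big)e.
\]
The isomorphism $\sO_X(kD)\cong\sO_X(nH)$ is unique up to a constant, so no choice affects the result. The action is $\sO_X$-linear in $\delta$, respects linear equivalence, and obeys the Leibniz rule for products of sections. The section $1\in\sO_X\subset\sE_X$ acts as multiplication by $\deg D$.

\subsection{Subsheaves of rank one}

As in \cite{Wahl1983}, we turn a positive subsheaf into a derivation of negative degree on a section ring.

\begin{lem}\label{l.rk1}
Every rank one subsheaf of $\sE_X$ or of $\sT_X$ has degree at most $5/11$.
\end{lem}

\begin{proof}
Suppose that $\sO_X(D)\subset\sE_X$, where $D\sim_\bQ lA$ and $l/q>5/11$. Since $D$ is ample, the induced map $\sO_X(D)\to\sT_X$ is non-zero. Put $R=\bigoplus_{k\geq0}H^0(X,kD)$. For $s\in R_k$, the map $\delta\mapsto\delta(s)$ is a homomorphism $\sO_X(D)\to\sO_X(kD)$, that is, an element $\partial s\in R_{k-1}$. Thus $\partial$ is a non-zero derivation of $R$ of degree $-1$. It is locally nilpotent, so it defines a non-trivial $\bG_a$-action on the fourfold $\Spec R$.

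Outside a closed subset of dimension at most one, $\Spec R$ is a $\bG_m$-torsor over $X^\circ$. The orbit of a very general point $x$ avoids that subset and projects to a morphism $\bA^1\to X^\circ$. This morphism is non-constant, since every map $\bA^1\to\bG_m$ is constant. Extend it to $\varphi\colon\bP^1\to X$ and put $a=\deg\varphi^*A$. We claim that
\begin{equation}\label{e.orbit}
la\leq1\qquad\text{and}\qquad qa>2.
\end{equation}

Choose $k$ with $kD$ very ample, and $s\in R_k$ not vanishing at $\varphi(\infty)$. The zeros of $\varphi^*s$ are those of the polynomial $\sum_i(\partial^is)(x)\,t^i/i!$, whose degree is at most $k$. This proves the first inequality.

The graded ring $\ker\partial$ has transcendence degree three, so it contains two non-proportional elements of the same degree. Their ratio $g$ is a non-constant rational function, and $g\circ\varphi$ is a constant different from $0$ and $\infty$. The divisor of zeros of $g$ is ample, so $\varphi(\bP^1)$ meets it. It can do so only at points that also lie on the divisor of poles. These two divisors have no common component, and Lemma~\ref{l.free} gives the second inequality.

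By \eqref{e.orbit} we have $5/11<l/q<1/2$. Proposition~\ref{p.index} leaves only $(l,q)=(6,13)$, $(8,17)$ and $(9,19)$, and in each case $q=2l+1$. Let $r$ be the local index of $X$ at $\varphi(\infty)$. Then $rA$ is Cartier at that point by \cite[Corollary 5.2]{Kawamata1988}, and hence along the whole curve. So $n=ra$ is a positive integer, and \eqref{e.orbit} reads
\[
ln\leq r<\Big(l+\frac12\Big)n.
\]
As $r\leq7$ and $l\geq6$, we get $n=1$ and $r=l=6$. This contradicts \eqref{i.13}.

Now let $\sO_X(D)\subset\sT_X$ with $D$ ample. The obstruction to lifting this inclusion to $\sE_X$ lies in $H^1(X^\circ,\sO_X(-D))$. The sheaf $\sO_X(-D)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KollarMori1998}, and $X\setminus X^\circ$ is finite. So this group equals $H^1(X,\sO_X(-D))$, which is zero by Kawamata--Viehweg vanishing and Serre duality. Hence the first part applies.
\end{proof}

\subsection{Subsheaves of rank two}

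A destabilising foliation of rank two already appears in \cite[Section 3]{LiuLiu2025}. Here we use its lift to $\sE_X$ to determine its pencil.

\begin{lem}\label{l.pencil}
Let $X'$ be a terminal Fano threefold with $-K_{X'}\sim_\bQ\tau\Phi$, where $\Phi$ is a member of a pencil without fixed components. Then $\tau\leq7$.
\end{lem}

\begin{proof}
Suppose that $\tau>7$. Run an MMP on a small $\bQ$-factorialisation of $X'$ to get a Mori fibre space $V\to B$. Then $-K_V\sim_\bQ\tau\Phi_V$ and $\dim|\Phi_V|\geq1$. If $\dim B>0$, a general fibre is a smooth Fano variety of dimension at most two contained in $V^\circ$, which forces $\tau\leq3$. So $V$ is $\bQ$-Fano. Its index is $n\tau$, where $\Phi_V$ is numerically $n$ times the ample generator. Thus either $n=1$ and the index is at least $8$, or $n=2$ and the index is at least $15$. Proposition~\ref{p.index} excludes both.
\end{proof}

\begin{lem}\label{l.rk2}
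If $\sG\subset\sE_X$ is saturated of rank two and $\deg\sG\geq8/11$, then $\deg\sG=8/11$ and $X\cong\bP(1,2,3,5)$.
\end{lem}

\begin{proof}
If $\sG$ contained $\sO_X$, then $\sG/\sO_X\subset\sT_X$ would contradict Lemma~\ref{l.rk1}. So $\sG$ injects into $\sT_X$. Let $\sF$ be the saturation of its image. By Lemma~\ref{l.rk1}, all non-zero torsion-free quotients of $\sG$ and of $\sF$ have positive degree. Hence $\sF=\ker df$, as explained after Theorem~\ref{t.BM}. Let $(\Phi_t)_{t\in\bP^1}$ be the pencil of $\sF$.

\medskip
\textit{Step 1. Every $\Phi_t$ has irreducible support.}
Let $P$ be a component of $\Phi_t$, defined by the section $s_P$ of $\sO_X(P)$. Vector fields that kill $f$ are tangent to $P$. So $\delta\mapsto\delta(s_P)/s_P$ is a homomorphism $\sG\to\sO_X$, and it vanishes because the quotients of $\sG$ have positive degree.

Suppose that $P'$ is another component of $\Phi_t$. Choose positive integers $n,n'$ with $nP\sim n'P'$. The non-constant function $s_P^n/s_{P'}^{n'}$ is killed by $\sF$. It is therefore algebraic over $\bC(f)$, and so it lies in $\bC(f)$. But a non-constant element of $\bC(f)$ cannot have all its zeros and poles in one member of the pencil.

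\medskip
We may now write $\Phi_t=m_tP_t$ with $P_t$ prime. Computing the divisor of $df$ gives
\[
N\coloneqq c_1(\sT_X/\sF)\sim2\Phi_\infty-\sum_t(m_t-1)P_t\sim_\bQ\kappa\,\Phi_\infty,\qquad\kappa\coloneqq2-\sum_t\Big(1-\frac1{m_t}\Big).
\]
By Lemma~\ref{l.ample},
\begin{equation}\label{e.normal}
0<\deg N\leq1-\deg\sG\leq\frac3{11}.
\end{equation}
In particular $\kappa>0$, so at most three of the $m_t$ exceed $1$.

\medskip
\textit{Step 2. At most two of the $m_t$ exceed $1$.}
Otherwise the three multiplicities form a platonic triple. There is then a Galois cover $\bP^1\to\bP^1$ of degree $2/\kappa$ with ramification index $m_t$ over each $t$. Let $\pi\colon X'\to X$ be the normalisation of $X$ in the corresponding extension of $\bC(X)$. By Abhyankar's lemma, $\pi$ is \'etale in codimension one. So $X'$ is a terminal Fano threefold by \cite[Proposition 5.20]{KollarMori1998}. Let $\Phi'$ be a general fibre of the induced map from $X'$ to the covering line. Then $\pi^*N\sim_\bQ2\Phi'$, and hence $-K_{X'}\sim_\bQ(2/\deg N)\Phi'$. Since $2/\deg N\geq22/3$, this contradicts Lemma~\ref{l.pencil}.

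\medskip
\textit{Step 3. Conclusion.}
We may assume that $m_t=1$ for $t\neq0,\infty$, so that $N\sim P_0+P_\infty$. Write $P_0\sim_\bQ aA$ and $P_\infty\sim_\bQ bA$, say with $1\leq a\leq b$. By \eqref{e.normal}, $a+b\leq3q/11$. Thus $q\geq8$, and we apply Proposition~\ref{p.index}. We have $\Cl(X)=\bZ A$ and $\dim|A|\leq0$. So $(a,b)\neq(1,1)$, and therefore $q\geq11$.

If $q=19$, then $a\leq2$, contrary to $|2A|=\emptyset$. If $q=17$, then $a+b\leq4$ and $|A|=\emptyset$ give $a=b=2$, contrary to $\dim|2A|\leq0$. So $q\in\{11,13\}$ and $(a,b)=(1,2)$. The divisors $2P_0$ and $P_\infty$ show that $\dim|2A|\geq1$. Hence $q=11$ and $X\cong\bP(1,2,3,5)$. Finally $\deg N=3/11$, so \eqref{e.normal} gives $\deg\sG=8/11$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t.QFano} and~\ref{t.45}}

\begin{proof}[Proof of Theorem~\ref{t.QFano}]
Items \eqref{i.rk1} and \eqref{i.rk2} follow from Lemmas~\ref{l.rk1} and~\ref{l.rk2}.

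For \eqref{i.rk3}, let $\theta\colon\sE_X\to(\sE_X/\sG)^{**}=\sO_X(D)$ be the natural map. We have $\theta(1)=0$, and $\deg D>0$ by Lemma~\ref{l.ample}. On $X^\circ$, the formula
\[
\psi(\delta,\delta')\coloneqq\delta\big(\theta(\delta')\big)-\delta'\big(\theta(\delta)\big)-\theta\big([\delta,\delta']\big)
\]
defines an alternating $\sO_X$-bilinear form on $\sE_X$ with values in $\sO_X(D)$. It is non-zero, because $\psi(1,\delta)=(\deg D)\,\theta(\delta)$. If $\psi$ has generic rank four, its Pfaffian is a non-zero map $\det\sE_X\to\sO_X(2D)$, and $\deg D\geq1/2$. Otherwise its kernel $\sK$ has rank two, and $\psi$ induces a non-zero map $\det(\sE_X/\sK)\to\sO_X(D)$. Then $\deg D\geq1-\deg\sK\geq3/11$ by \eqref{i.rk2}. In both cases $\deg\sG=1-\deg D\leq8/11$.

For \eqref{i.norm}, combine \eqref{i.rk1}, \eqref{i.rk2} and Lemma~\ref{l.ample} with the fact that degrees lie in $\frac1q\bZ$. Subsheaves of $\sE_X$ of rank one, two and three have degree at most
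\begin{equation}\label{e.floors}
\frac{\lfloor5q/11\rfloor}q,\qquad\frac{\lfloor8q/11\rfloor}q,\qquad\frac{q-1}q,
\end{equation}
respectively. For $q=13,17,19$, Lemma~\ref{l.compare} applies with
\[
\mu=\tfrac1{13}(5,4,3,1),\qquad\tfrac1{17}(7,5,4,1),\qquad\tfrac1{19}(8,5,5,1).
\]
The squared norms are $51/169$, $91/289$ and $115/361$, all smaller than $39/121$. For $q\leq11$ it applies with $\mu=\lambda^*$. If equality holds, then $\lambda(X)=\lambda^*$. So $\deg\sE_2=8/11$, and $X\cong\bP(1,2,3,5)$ by \eqref{i.rk2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.45}]
By \eqref{e.floors}, Lemma~\ref{l.compare} applies with $\mu=\frac14(1,1,1,1)$ if $q=4$, and with $\mu=\frac15(2,1,1,1)$ if $q=5$. Lemma~\ref{l.bogomolov} gives the two inequalities. The pair $(c_1^3,c_2c_1)$ equals $(64,24)$ for $\bP^3$ and $(125/2,45/2)$ for $\bP(1,1,1,2)$.
\end{proof}

\section{Mori fibre spaces}\label{s.mfs}

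Let $X$ be an arbitrary terminal Fano threefold. Its small $\bQ$-factorialisations are terminal weak Fano threefolds, and they are Mori dream spaces by \cite[Corollary 1.3.2]{BCHM2010}. So the effective Weil divisors span a rational polyhedral cone $\Eff(X)\subset\Cl(X)_\bR$ with $H$ in its interior. Let $\gamma_1,\dots,\gamma_s$ generate the extremal rays of the dual cone, scaled so that $H\cdot\gamma_j=1$. Because $H$ is ample, the linear form $\deg$ is positive on $\Eff(X)\setminus\{0\}$. It thus lies in the interior of the dual cone, and we can fix an expression
\begin{equation}\label{e.decomposition}
\deg D=\sum_jp_j\,D\cdot\gamma_j\quad\text{for all }D\in\Cl(X)_\bR,\qquad p_j>0,\quad\sum_jp_j=1.
\end{equation}

The description of such rays by Mori fibre spaces is due to Batyrev \cite{Batyrev1992}; see also \cite{Araujo2010} and \cite[Corollary 1.3.5]{BCHM2010}. We include the argument because we need the models to be terminal.

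\begin{lem}\label{l.rays}
For each $j$ there are a birational contraction $X\dashrightarrow V_j$ to a $\bQ$-factorial terminal threefold and a Mori fibre space $V_j\to B_j$ such that
\[
D\cdot\gamma_j=\frac{D_{V_j}\cdot C}{-K_{V_j}\cdot C}
\]
for every Weil divisor $D$ on $X$. Here $D_{V_j}$ is the push-forward of $D$, and $C$ is any curve in a fibre.
\end{lem}

\begin{proof}
Choose an effective $\bQ$-divisor $D_0$ in the relative interior of the facet $\Eff(X)\cap\gamma_j^\perp$. After a sequence of flops over $X$, we obtain a small $\bQ$-factorialisation $Y\to X$ on which $D_0$ is relatively nef, and hence relatively semiample. For small rational $\varepsilon>0$, both $M=H+\varepsilon D_0$ and $K_Y+2M=H+2\varepsilon D_0$ are semiample and big on $Y$.

Run a $K_Y$-MMP with scaling of $M$. It ends with a terminal Mori fibre space $V\to B$ and a number $\tau>0$ such that $K_V+\tau M_V$ is nef and numerically trivial over $B$. Every step is $(K_Y+\tau M)$-non-positive, so
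\[
K_Y+\tau M=(\tau-1)H+\tau\varepsilon D_0\in\Eff(X).
\]
Let $\gamma$ be the linear form attached to $V\to B$ by the formula in the statement. It is non-negative on $\Eff(X)$, and $\tau-1+\tau\varepsilon D_0\cdot\gamma=0$. Hence $\tau\leq1$. If $\tau<1$, then $D_0$ lies in the interior of $\Eff(X)$, contrary to its choice. So $\tau=1$ and $D_0\cdot\gamma=0$. Then $\gamma$ vanishes on the whole facet, and $\gamma=\gamma_j$.
\end{proof}

Fix such models and put $e_j\coloneqq3-\dim B_j$. If $e_j=3$, then $V_j$ is a terminal $\bQ$-Fano threefold. In that case $c_1(\sG)\cdot\gamma_j$ is the degree of $\sG_{V_j}$ on $V_j$ for every saturated $\sG\subset\sE_X$, and Theorem~\ref{t.QFano} bounds it.

If $e_j\leq2$, let $\sR_j\subset\sE_X$ be the saturated subsheaf of operators whose symbol is tangent to the fibres of $X\dashrightarrow B_j$. It has rank $e_j+1$ and contains $\sO_X$. If $e_j=1$, a general fibre of $V_j\to B_j$ lies in the locus where $V_j\dashrightarrow X$ is an open immersion. It is thus a complete curve in $X^\circ$, namely a general leaf of $\sR_j/\sO_X$, and its class is $2\gamma_j$. Consequently,
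\begin{equation}\label{e.distinct}
\text{the sheaves $\sR_j$ with $e_j=1$ are pairwise distinct.}
\end{equation}

\begin{lem}\label{l.fibre}
If $e_j\leq2$, then every saturated $\sG\subset\sE_X$ satisfies
\[
c_1(\sG)\cdot\gamma_j\leq\frac{\rk(\sG\cap\sR_j)}{e_j+1}.
\]
\end{lem}

\begin{proof}
We work on $V_j$. A general fibre $F$ is a smooth Fano variety contained in $V_j^\circ$. Along $F$, the sheaf $\sE_{V_j}/\sR_j$ is trivial and $\sR_j$ restricts to the canonical extension $\sE_F$. The first fact shows that $\sG/(\sG\cap\sR_j)$ has non-positive degree on $F$. So we may assume that $0\neq\sG\subsetneq\sR_j$. Put $t=c_1(\sG)\cdot\gamma_j$. As the relative Picard number is one, $c_1(\sG)|_F\equiv-tK_F$.

If $F\cong\bP^{e_j}$, then $\sE_F\cong\sO(1)^{\oplus(e_j+1)}$ is semistable, and the claim follows. Otherwise $F$ is a del Pezzo surface of index at most two, and $t\in\frac12\bZ$. Suppose that $\rk\sG=1$ and $t>0$. Then an ample line bundle maps non-trivially to $\sE_F$, and hence to $\sT_F$. By Wahl's theorem \cite{Wahl1983} this happens only for $F\cong\bP^2$. Suppose that $\rk\sG=2$ and $t>2/3$, so that $t\geq1$. Then $\sE_F/\sG|_F$ maps non-trivially to a line bundle with nef dual. Nef line bundles on $F$ have sections, so we get a non-zero map $\sE_F\to\sO_F$. Since $H^0(F,\Omega_F^1)=0$, this map splits the canonical extension of $F$. This contradicts $c_1(F)\neq0$.
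\end{proof}

\section{Case of arbitrary Picard number}\label{s.general}

We keep the notation of Section~\ref{s.mfs}. Theorem~\ref{t.main} will be deduced from the following statement.

\begin{thm}\label{t.slopes}
Every terminal Fano threefold $X$ satisfies $\|\lambda(X)\|^2\leq39/121$. If equality holds, then $H\sim_\bQ11A$ for a Weil divisor $A$, and there is a birational contraction $X\dashrightarrow\bP(1,2,3,5)$.
\end{thm}

\subsection{Foliations by curves}

Bounds of the next kind are known when the family of leaves has a horizontal exceptional divisor, and for subsheaves that lift to $\sE_X$; see \cite{LiuLiu2023,Liu2025} and \cite[Section 3]{Liu2026}. We need one for the relative tangent sheaf of a conic bundle, where neither condition holds. The proof applies the Hodge index theorem to the graph construction of \cite{BogomolovMcQuillan2016}.

\begin{prop}\label{p.half}
On a terminal Fano threefold $X$, every rank one subsheaf $\sF\subset\sT_X$ satisfies $\deg\sF\leq1/2$.
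\end{prop}

\begin{proof}
We may assume that $\sF$ is saturated and of positive degree. By Theorem~\ref{t.BM}, the closure $\Gamma$ of a general leaf is a rational curve. Lemma~\ref{l.free} gives $h\coloneqq H\cdot\Gamma\geq2$.

Let $Z\subset X\times X$ be the closure of the union of the surfaces $\Gamma\times\Gamma$ over the general leaves. It is an irreducible fourfold, and the fibre of either projection over a general point is the leaf closure through that point. Let $H_1,H_2$ be the two pull-backs of $H$ to $Z$. Then $H_1^3H_2=H_1H_2^3=hH^3$. The Khovanskii--Teissier inequality \cite[Section 1.6]{Lazarsfeld2004} yields $H_1^2H_2^2\geq hH^3$.

Let $C$ be the intersection of two general members of a very ample system $|mH|$. It is a smooth curve along which $X$ and $\sF$ are regular. By Bertini's theorem, its preimage $\Sigma\subset Z$ under the first projection is an irreducible, generically reduced surface. Therefore
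\begin{equation}\label{e.graph}
H_2^2\cdot\Sigma=m^2H_1^2H_2^2\geq h\,H\cdot C.
\end{equation}

Let $\sigma\subset C\times X$ be the diagonal copy of $C$. Near $\sigma$, the pairs $(c,x)$ with $x$ on the local leaf through $c$ form a smooth analytic surface, in which $\sigma$ has normal bundle $\sF|_C$. This surface is contained in $\Sigma$. It lifts injectively to the normalisation of $\Sigma$, and so it is identified with an open subset of that normalisation. Resolving the remaining singularities, we get a smooth projective surface fibred over $C$, with section $\sigma$ and general fibre $\ell$, on which
\[
\sigma^2=c_1(\sF)\cdot C,\qquad H_2\cdot\sigma=H\cdot C,\qquad H_2\cdot\ell=h.
\]
Since $(H_2-h\sigma)\cdot\ell=0$ and $\ell^2=0$, the Hodge index theorem gives $(H_2-h\sigma)^2\leq0$. Together with \eqref{e.graph}, this says
\[
h^2\,c_1(\sF)\cdot C\leq2h\,H\cdot C-H_2^2\cdot\Sigma\leq h\,H\cdot C.
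\]
Hence $\deg\sF\leq1/h\leq1/2$.
\end{proof}

\subsection{Subsheaves of $\sE_X$}

Let $w\coloneqq\sum_{e_j=3}p_j$ be the total weight of the $\bQ$-Fano models in \eqref{e.decomposition}, and write $\lambda=\lambda(X)$. The idea of using the divisor $\Delta$ in the next proof comes from \cite[Section 3]{Liu2026}.

\begin{lem}\label{l.bounds}
Every rank two subsheaf of $\sE_X$ has degree at most $8/11$. Moreover,
\[
\lambda_1\leq\min\Big\{\frac{11}{24},\ \frac38+\frac w{11}\Big\}\qquad\text{and}\qquad\lambda_3\geq\frac1{24}.
\]
\end{lem}

\begin{proof}
Let $\sG\subset\sE_X$ be saturated of rank two. If $\sO_X\subset\sG$, then $\deg\sG\leq1/2$ by Proposition~\ref{p.half}. Otherwise $\sG$ is none of the $\sR_j$. Lemma~\ref{l.fibre} and \eqref{i.rk2} then bound $c_1(\sG)\cdot\gamma_j$ by $1/2$, $2/3$ and $8/11$ for $e_j=1,2,3$, respectively. So $\deg\sG\leq8/11$ by \eqref{e.decomposition}. In the same way, Lemmas~\ref{l.fibre} and~\ref{l.ample} show that subsheaves of rank three have degree at most $1$. Thus all subsheaves of rank at least two have slope at most $4/11<3/8$.

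Now let $\sL\subset\sE_X$ be saturated of rank one, with $x\coloneqq\deg\sL>0$. Then $\sL\neq\sO_X$. If $e_j=1$ and $\sL\subset\sR_j$, then $\sR_j$ is the saturation of $\sL+\sO_X$. By \eqref{e.distinct}, at most one index has this property. Call it $j_0$ and put $p=p_{j_0}$; if there is none, put $p=0$. Lemma~\ref{l.fibre} and \eqref{i.rk1} give
\[
c_1(\sL)\cdot\gamma_j\leq
\begin{cases}
1/2&\text{if }j=j_0,\\
1/3&\text{if }e_j\leq2\text{ and }j\neq j_0,\\
5/11&\text{if }e_j=3.
\end{cases}
\]
Hence $x\leq\frac p2+\frac13(1-p-w)+\frac5{11}w$. As $w\leq1-p$, we obtain
\begin{equation}\label{e.x}
x\leq\frac13+\frac p6+\frac{4w}{33}\qquad\text{and}\qquad x\leq\frac5{11}+\frac p{22}.
\end{equation}

Let $\sF$ be the saturation of the image of $\sL$ in $\sT_X$. Then $c_1(\sF)=c_1(\sL)+\Delta$ with $\Delta$ effective. If $j_0$ exists, then $\sF$ is the relative tangent sheaf near a general fibre of $V_{j_0}\to B_{j_0}$. So $c_1(\sF)\cdot\gamma_{j_0}=1$ and $\Delta\cdot\gamma_{j_0}\geq1/2$. Since $\Delta\cdot\gamma_j\geq0$ for all $j$, we get $\deg\Delta\geq p/2$ in every case. Proposition~\ref{p.half} now gives $x+p/2\leq1/2$, that is, $p\leq1-2x$. Substituting this in \eqref{e.x} yields $x\leq\frac38+\frac w{11}$ and $x\leq\frac{11}{24}$.

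This proves the bound on $\lambda_1$. Finally, $2\lambda_3\geq\lambda_3+\lambda_4\geq1-2\lambda_1\geq1/12$.
\end{proof}

\begin{lem}\label{l.euler}
If a proper member of the HN filtration of $\sE_X$ contains $\sO_X$, then $\|\lambda\|<\|\lambda^*\|$.
\end{lem}

\begin{proof}
Let $\sE_k$ be such a member. Then $\deg\sE_k>k/4$. This excludes $k=1$, and by Proposition~\ref{p.half} it also excludes $k=2$. So $k=3$. The sheaf $\sE_3/\sO_X$ has degree greater than $3/4$, and its torsion-free quotients have slope at least $\lambda_3>0$. It therefore defines a foliation to which Theorem~\ref{t.BM} applies. Let $f$ be its first integral and $\Phi$ a general member of its pencil.

Call $j$ \emph{vertical} if $e_j\leq2$ and $\sR_j\subset\sE_3$, and let $u$ be the sum of the $p_j$ over the vertical indices. For such $j$, the function $f$ is constant on the general fibres of $V_j\to B_j$. A general complete intersection curve in a general fibre avoids the base locus of the pencil on $V_j$, and so it is disjoint from a general member. Thus $\Phi\cdot\gamma_j=0$.

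On a resolution of $X$ and of $f$, both the pull-back of $H$ and the strict transform of $\Phi$ are nef. Siu's criterion \cite[Theorem 2.2.15]{Lazarsfeld2004} says that a difference $M-M'$ of nef $\bQ$-divisors on a threefold is big if $M^3>3M^2M'$. Pushing forward, we get $H-\tau\Phi\in\Eff(X)$ for $0<\tau<1/(3\deg\Phi)$. In the limit,
\[
D\coloneqq H-\frac1{3\deg\Phi}\Phi\in\Eff(X).
\]
We have $\deg D=2/3$, and $D\cdot\gamma_j=1$ for vertical $j$. So \eqref{e.decomposition} gives $u\leq2/3$.

If $j$ is not vertical, then $c_1(\sE_3)\cdot\gamma_j\leq8/11$ by Lemma~\ref{l.fibre} and \eqref{i.rk3}. If $j$ is vertical, this number is at most $1$. Since $1-u\geq w$, it follows that
\[
\lambda_4=1-\deg\sE_3\geq\frac3{11}(1-u)\geq\max\Big\{\frac1{11},\frac{3w}{11}\Big\}.
\]
If $w>2/3$, then $\lambda_1\leq1-3\lambda_4<5/11$. If $w\leq2/3$, Lemma~\ref{l.bounds} gives $\lambda_1\leq\frac38+\frac2{33}<\frac5{11}$. So in all cases $\lambda_1<5/11$ and $\deg\sE_3\leq10/11$, while rank two subsheaves have degree at most $8/11$. Lemma~\ref{l.compare} applies with $\mu=\lambda^*$, and $\lambda\neq\lambda^*$.
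\end{proof}

\subsection{Proofs of Theorems~\ref{t.slopes} and~\ref{t.main}}

\begin{proof}[Proof of Theorem~\ref{t.slopes}]
Assume that $\|\lambda\|\geq\|\lambda^*\|$. By Lemma~\ref{l.euler}, the HN filtration can be refined to a flag of saturated subsheaves $\sE_1\subset\sE_2\subset\sE_3\subset\sE_X$ with $\rk\sE_k=k$ and $\sO_X\not\subset\sE_3$. Put
\[
\phi_j\coloneqq\lambda_4+\sum_{k=1}^3(\lambda_k-\lambda_{k+1})\,c_1(\sE_k)\cdot\gamma_j.
\]
The sheaves added in the refinement appear with coefficient zero. So \eqref{e.abel} and \eqref{e.decomposition} give
\begin{equation}\label{e.average}
\sum_jp_j\phi_j=\|\lambda\|^2.
\end{equation}

If $e_j\leq2$, then $\sR_j\not\subset\sE_3$, because $\sR_j$ contains $\sO_X$. Hence $\rk(\sE_k\cap\sR_j)\leq\min\{k,e_j\}$. Lemmas~\ref{l.fibre} and~\ref{l.bounds}, with $\lambda_4\leq(1-\lambda_1)/3$, give
\begin{align*}
\phi_j&\leq\frac{\lambda_1+\lambda_4}2\leq\frac{1+2\lambda_1}6\leq\frac{23}{72}&&\text{if }e_j=1,\\
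\phi_j&\leq\frac{\lambda_1+\lambda_2+\lambda_4}3=\frac{1-\lambda_3}3\leq\frac{23}{72}&&\text{if }e_j=2.
\end{align*}
As $23/72<39/121$, we have $\phi_j<\|\lambda\|^2$ in both cases.

If $e_j=3$, then $c_1(\sE_k)\cdot\gamma_j$ is at most the sum of the first $k$ entries of $\lambda(V_j)$. By \eqref{e.abel} and \eqref{i.norm},
\begin{equation}\label{e.chain}
\phi_j\leq\langle\lambda,\lambda(V_j)\rangle\leq\|\lambda\|\,\|\lambda(V_j)\|\leq\|\lambda\|\,\|\lambda^*\|\leq\|\lambda\|^2.
\end{equation}

All the $p_j$ are positive. So \eqref{e.average} forces $e_j=3$, and equality throughout \eqref{e.chain}, for every $j$. In particular $\|\lambda\|=\|\lambda^*\|$, which proves the inequality. Moreover, \eqref{i.norm} gives $V_j\cong\bP(1,2,3,5)$ and $\lambda=\lambda(V_j)=\lambda^*$. Since $\lambda_3>\lambda_4$, the first equality in \eqref{e.chain} implies $c_1(\sE_3)\cdot\gamma_j=10/11$. Thus $A=c_1(\sE_X/\sE_3)$ satisfies $(H-11A)\cdot\gamma_j=0$ for all $j$. The $\gamma_j$ span the dual of $\Cl(X)_\bR$, so $H\sim_\bQ11A$.
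\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The inequality follows from Lemma~\ref{l.bogomolov} and Theorem~\ref{t.slopes}. It is an equality for $V=\bP(1,2,3,5)$, where $c_1^3=1331/30$ and $c_2c_1=451/30$.

Conversely, suppose that equality holds for $X$. Then $\|\lambda(X)\|=\|\lambda^*\|$. Theorem~\ref{t.slopes} provides a birational contraction $X\dashrightarrow V$ and allows us to apply Proposition~\ref{p.eleven}. Only the first pair listed there has ratio $121/41$, so $H_X^3=H_V^3$.

Take a common resolution $\alpha\colon W\to X$, $\beta\colon W\to V$. The divisor $N=\beta^*H_V-\alpha^*H_X$ is $\beta$-exceptional, and it is effective by the negativity lemma. Suppose that a prime divisor $P\subset X$ is contracted on $V$. Its coefficient in $N$ is the discrepancy $a(P,V)>0$. Hence
\[
H_V^3-H_X^3=N\cdot\big((\beta^*H_V)^2+\beta^*H_V\cdot\alpha^*H_X+(\alpha^*H_X)^2\big)\geq a(P,V)\,P\cdot H_X^2>0,
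\]
a contradiction. So $X\dashrightarrow V$ is an isomorphism in codimension one. The two Fano threefolds then have the same anti-canonical ring, and $X\cong V$.
\end{proof}

\section{Case of weak Fano threefolds}\label{s.weak}

We finish by checking that Theorem~\ref{t.main} requires $-K_X$ to be ample.

\begin{prop}
There is a terminal weak Fano threefold $Y$ with $c_1(Y)^3=\frac{121}{38}c_2(Y)c_1(Y)$.
\end{prop}

\begin{proof}
The singular points of $\bP(1,3,7,11)$ have types $\frac13(1,1,2)$, $\frac17(1,3,4)$ and $\frac1{11}(1,3,7)$. The first two are terminal. The third is a Gorenstein toric singularity, so it has a projective toric crepant resolution. Resolving it gives a terminal weak Fano threefold $Y$ whose basket has indices $3$ and $7$. By \eqref{e.reid},
\[
c_1(Y)^3=\frac{22^3}{3\cdot7\cdot11}=\frac{968}{21},\qquad c_2(Y)c_1(Y)=24-\frac83-\frac{48}7=\frac{304}{21}.\qedhere
\]
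\end{proof}

Together with \cite[Corollary 1.3]{Liu2026}, this places the best constant for terminal weak Fano threefolds between $121/38$ and $4$. We do not know whether it equals $121/38$.

\end{document}
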